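# Optimal convergence rates for density estimation by simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the density of $X=g(U)$ can be estimated from $n$ evaluations of $g$, when $U$ is uniform over the $s$-dimensional unit cube. We determine the best possible rate of the mean integrated square error (MISE) over all randomized and adaptive methods. When $g$ has Hölder smoothness $r<s$ and the density has Sobolev smoothness $\beta$, we find the exact order of the optimal MISE, which has three regimes. In the first one, $s\ge r(2\beta+1)$, no method converges faster than a kernel estimator with independent points. The obstruction comes from near-critical points of $g$. If these are excluded and $r>3/2$, an unbiased estimator that uses only values of $g$ has MISE $O(n^{-1-(2r-3)/s})$, which beats $1/n$ in every dimension, and we again find the exact optimal order. When $g$ has bounded mixed derivatives, the optimal exponent does not depend on $s$. For first-order mixed derivatives and $\beta=2$, it equals $12/7$ and is attained by a randomized quasi-Monte Carlo kernel estimator with a control variate.

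## 1. Introduction

A simulation model is a function $g$ that turns a vector $U$ of $s\ge2$ independent uniform random numbers into an output $X=g(U)$. Our problem is to estimate the density $f$ of $X$ over an interval $[a,b]$ when we can afford $n$ evaluations of $g$. An estimator $\hat f$ is judged by its *mean integrated square error*
$$
\mathrm{MISE}=\mathbb E\int_a^b(\hat f(x)-f(x))^2\,dx ,
$$
the sum of its *integrated variance* (IV) and its *integrated square bias* (ISB).

With plain Monte Carlo (MC), a *kernel density estimator* (KDE) has MISE $O(n^{-2\beta/(2\beta+1)})$ when $f$ has $\beta$ derivatives. For $\beta=2$ this is the familiar $O(n^{-4/5})$. The rate is optimal if an independent sample of $X$ is all we have [17]. In a simulation, however, we choose where to evaluate $g$. Ben Abdellah, L'Ecuyer, Owen, and Puchhammer [4] asked whether this freedom improves the rate, and by how much; see also [12]. For a KDE with *randomized quasi-Monte Carlo* (RQMC) points and $g$ with bounded mixed derivatives, they proved a bound $n^{-4/(2+s)+o(1)}$. For stratified points and monotone $g$, they proved $O(n^{-(2/3)(s+1)/s})$. These bounds beat MC only for $s<3$ and $s<5$, respectively.

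Two other approaches have been studied. Conditioning, or preintegration, gives MISE rates from $n^{-1}$ to nearly $n^{-2}$, and sometimes better [8, 13]. It requires a computable conditional density, which is more than a value of $g$. Alternatively, one can replace $g$ by a surrogate and take the density of the surrogate's output [6, 7]. With splines, for $g\in C^r$ with a nonvanishing gradient, Ditkowski, Fibich, and Sagiv [7] obtain a squared error $O(n^{-2(r-1)/s})$. All these results are upper bounds for particular methods. We know of no earlier work that identifies the best rate achievable by an arbitrary method.

We identify that rate here. If $g$ has Hölder smoothness $r<s$, the smallest worst-case MISE has exact order $n^{-\nu}$, where $\nu$ is the largest of
$$
\nu_1=\frac{2\beta}{2\beta+1},\qquad
\nu_2=\frac{2\beta\,(1+2r/s)}{2\beta+3},\qquad
\nu_3=\frac{2\beta\,(s-1+2r)}{(2\beta+3)(s-1)+2r}. \tag{1.1}
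$$
In particular, the MC rate can be improved if and only if $s<r(2\beta+1)$. For Lipschitz models and $\beta=2$, this says $s<5$. So the threshold that arose in [4] from one bound for one method is, for this class, the true threshold for all methods.

One might expect that knowing the inputs $U_i$ of a smooth model always helps. It does not, because a function with $r<s$ derivatives can be almost flat on most of the cube while its output is exactly uniform. Once such behavior is excluded, the answer changes. If $g$ has no critical points over the interval of interest and $r>3/2$, the optimal exponent is the larger of $\nu_3$ and
$$
\nu_4=1+\frac{2r-3}{s}. \tag{1.2}
$$
This exceeds 1 in every dimension, and it improves the rate of [7] by a factor $n^{1-1/s}$. Finally, if the mixed derivatives of order up to $r$ in each variable are bounded and $\beta\ge r-1$, the optimal exponent is
$$
\nu_5=\frac{2\beta\,(2r+1)}{2\beta+3} \tag{1.3}
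$$
for every $s$, with no monotonicity condition. The case $r=1$, $\beta=2$ corresponds to the RQMC setting of [4], and there $\nu_5=12/7$.

Several of our tools are borrowed. Using an interpolant as a control variate, and proving lower bounds with bumps of random sign, both go back to Bakhvalov [2]. Control variates and multilevel methods for distribution functions appear in [9, 10]. Dyadic refinement near one level set is used in [5], where it gives the optimal deterministic rate for a single probability. The multilevel allocation of Section 6 follows Heinrich and Sindambiwe [11], and $\nu_4$ is their exponent for parametric integration with one parameter and smoothness $r-1$. We remove its bias by randomization, as in [15]. Smooth functions with many critical values were first built by Whitney [18]; see also [1]. Our lower bound needs a version whose output law is exactly prescribed, and we construct one explicitly.

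Section 2 defines the estimators and the classes of models, and Section 3 recalls some classical bounds. Section 4 states the main theorems. We prove the upper bounds in Sections 5 and 6 and the lower bounds in Section 7. Section 8 concludes.

Throughout, $C$ and $c$ are positive constants that may depend on $s,a,b$ and the parameters of the assumptions, but not on $n$ or $g$. We write $x\asymp y$ for $x=\Theta(y)$, and we take $n$ large.

## 2. Density estimators and their cost

An *estimator* is a measurable randomized procedure that evaluates $g$ at finitely many points and returns a function $\hat f\in L_2[a,b]$. Each point, and the decision to stop, may depend on all the values seen so far. Only evaluations of $g$ are counted. For a class $\mathcal G$ of models, let
$$
e_n(\mathcal G)=\inf_{\hat f}\ \sup_{g\in\mathcal G}\ \mathrm{MISE},
$$
where the infimum is over the estimators that use at most $n$ evaluations on average for each $g\in\mathcal G$. For upper bounds, a cost $O(n)$ suffices, since $n$ can be rescaled.

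Our assumptions on $f$ concern an open interval $I\supset[a,b]$. After an affine change of $X$, we may take $I=(1/4,3/4)$. We fix $\beta>0$, $r\ge1$, $0<\lambda\le1/8$, and $L>0$. The lower bounds require $L\ge L_0$, where $L_0$ depends only on $s,r,\beta,a,b$. We assume this from now on.

**Assumption 1.** On $I$, the law of $X$ has a density $f$. This density has an extension $\phi$ to $\mathbb R$ with $\|\phi\|_{H^\beta}^2:=\int(1+\xi^2)^\beta|\hat\phi(\xi)|^2d\xi\le L^2$.

**Assumption 2.** We have $\|g\|_r\le L$. Here $\|g\|_r$ is the maximum of the sup norms of the derivatives of order at most $\lceil r\rceil-1$ and of the Hölder seminorms, with exponent $r-\lceil r\rceil+1\in(0,1]$, of the derivatives of order $\lceil r\rceil-1$.

**Assumption 3.** The function $g$ is $C^1$. At each $u$ with $g(u)\in I$, there is a coordinate $i$ with $|\partial_ig(u)|\ge\lambda$, and either $\lambda\le u_i\le1-\lambda$, or $|\partial_lg(u)|\ge\lambda$ for some $l\ne i$.

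**Assumption 4.** The number $r$ is an integer, and $\partial^\alpha g$ is continuous and bounded by $L$ for every $\alpha\in\{0,\dots,r\}^s$.

Assumption 3 excludes critical points, with extra care near the boundary of the cube. It holds, for example, if two partial derivatives of $g$ stay away from zero. Assumption 4 with $r=1$ is the usual smoothness condition behind the Koksma–Hlawka inequality.

Fix a $C^\infty$ kernel $k$ supported in $[-1,1]$, with integral 1 and vanishing moments of orders $1,\dots,\lceil\beta\rceil-1$. Put $k_h(x)=k(x/h)/h$. The KDE $n^{-1}\sum_ik_h(x-X_i)$ has expectation $\mathbb E\,k_h(x-X)$. For small $h$, this equals $k_h*\phi$ on $[a,b]$. The Fourier transform of $k_h$ differs from its value at 0 by at most $C|h\xi|^\beta$, so Assumption 1 gives
$$
\mathrm{ISB}\le Ch^{2\beta}. \tag{2.1}
$$
With independent points, $\mathrm{IV}\le\|k\|_2^2/(nh)$. Taking $h=n^{-1/(2\beta+1)}$ gives $\mathrm{MISE}=O(n^{-\nu_1})$.

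## 3. Error and variance bounds for interpolation and RQMC

Let $Q\subset[0,1]^s$ be a box with sides in $[\delta,2\delta]$. Let $P_Q$ be the tensor-product polynomial that interpolates $g$ on an equispaced grid in $Q$ with $\lceil r\rceil+1$ points per coordinate. Under Assumption 2, we have on $Q$
$$
|g-P_Q|\le C\delta^r,\qquad\text{and, if } r>1,\qquad |\nabla(g-P_Q)|\le C\delta^{r-1},\quad|\nabla^2P_Q|\le C/\delta. \tag{3.1}
$$
To see this, subtract a Taylor polynomial of $g$, which the interpolation reproduces, and apply Markov's inequality for polynomials. Thus $O(n)$ evaluations give a piecewise polynomial $\tilde g$ with $\|g-\tilde g\|_\infty\le Cn^{-r/s}$.

Under Assumption 4, sparse-grid interpolation on at most $n$ fixed points gives a function $\tilde g$ with [3]
$$
\|g-\tilde g\|_\infty\le Cn^{-r}(\log n)^{C}. \tag{3.2}
$$

We say that random points $U_1,\dots,U_n$ have *gain at most* $\Gamma$ if each is uniform over the cube and
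$$
\operatorname{Var}\Big[\frac1n\sum_i\psi(U_i)\Big]\le\frac\Gamma n\operatorname{Var}[\psi(U)]\qquad\text{for all }\psi\in L_2 .
$$
Independent points have $\Gamma=1$. For a $(t,m,s)$-net in base 2 with a nested uniform scramble, one can take $\Gamma=2^t3^s$ [14, Theorem 1].

## 4. The optimal convergence rate of the MISE

Define
$$
\beta_1=\frac{s-r}{2r}\ \le\ \beta_2=r+\frac{s-3}{2}.
$$
Direct comparison shows that the largest exponent in (1.1) is $\nu_1$ for $\beta\le\beta_1$, $\nu_2$ for $\beta_1\le\beta\le\beta_2$, and $\nu_3$ for $\beta\ge\beta_2$. Also, $\nu_3\ge\nu_4$ if and only if $\beta\ge\beta_2$. Our main results are the following.

**Theorem 4.1.** *Let $\mathcal G$ be the class defined by Assumptions 1 and 2, and let $\nu=\max(\nu_1,\nu_2,\nu_3)$. Then $e_n(\mathcal G)=O(n^{-\nu})$. If $r<s$ or $\beta\ge\beta_2$, then*
$$
e_n(\mathcal G)=\Theta(n^{-\nu}).
$$

**Theorem 4.2.** *Let $r>3/2$, and let $\mathcal G$ be the class defined by Assumptions 1, 2, and 3. Then*
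$$
e_n(\mathcal G)=\Theta\big(n^{-\max(\nu_3,\nu_4)}\big).
$$

**Theorem 4.3.** *Let $\beta\ge r-1$, and let $\mathcal G$ be the class defined by Assumptions 1 and 4. Then*
$$
c\,n^{-\nu_5}\le e_n(\mathcal G)\le C\,n^{-\nu_5}(\log n)^C .
$$

**Corollary 4.4.** *For the class of Theorem 4.1 and any $r\ge1$, we have $e_n(\mathcal G)=o(n^{-2\beta/(2\beta+1)})$ if and only if $s<r(2\beta+1)$.*

The upper bounds follow from the MC bound in Section 2, Corollary 5.2, and Propositions 5.3 and 6.1. The lower bounds follow from Proposition 7.1. Table 1 gives some values.

**Table 1.** MISE exponents for $\beta=2$. The first row gives the best upper bound proved in [4], under the assumptions made there. The other rows give optimal exponents.

| | $s=2$ | $3$ | $4$ | $5$ | $10$ | $100$ |
|---|---|---|---|---|---|---|
| Bounds of [4] | 1 | 8/9 | 5/6 | 4/5 | 4/5 | 4/5 |
| Theorem 4.1, $r=1$ | 4/3 | 1 | 20/23 | 4/5 | 4/5 | 4/5 |
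| Theorem 4.1, $r=2$ | 20/11 | 4/3 | 8/7 | 36/35 | 4/5 | 4/5 |
| Theorem 4.2, $r=2$ | 20/11 | 4/3 | 5/4 | 6/5 | 11/10 | 101/100 |
| Theorem 4.3, $r=1$ | 12/7 | 12/7 | 12/7 | 12/7 | 12/7 | 12/7 |
| Theorem 4.3, $r=2$ | 20/7 | 20/7 | 20/7 | 20/7 | 20/7 | 20/7 |

The condition $r<s$ in Theorem 4.1 reflects Sard's theorem [16], by which the critical values of a $C^d$ function of $d$ variables form a null set. Suppose that $r>s$, and apply that theorem on every face of the cube. It shows that $g$ maps the compact set $\{u:\sum_iu_i(1-u_i)|\partial_ig(u)|=0\}$ to a compact null set. Around any compact interval that avoids this null set, Assumption 3 holds for some $\lambda>0$. On every such interval, Proposition 6.1 then gives the exponent $\nu_4$, with a constant that depends on $g$ and on the interval.

## 5. Bounding the MISE from above with a surrogate model

We first keep the KDE and the RQMC points, and add a control variate. Let $\tilde g$ be a surrogate built from evaluations at fixed points. Define
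$$
\hat f(x)=\int_{[0,1]^s}k_h(x-\tilde g(u))\,du+\frac1n\sum_{i=1}^n\big[k_h(x-g(U_i))-k_h(x-\tilde g(U_i))\big]. \tag{5.1}
$$
The integral requires no further evaluation of $g$.

**Proposition 5.1.** *Let Assumption 1 hold, let $\|g-\tilde g\|_2\le\varepsilon$, and let the points have gain at most $\Gamma$. For small $h$, the estimator (5.1) satisfies*
$$
\mathrm{MISE}\le Ch^{2\beta}+\Gamma\|k'\|_2^2\,\frac{\varepsilon^2}{nh^3}.
$$

*Proof.* The estimator has the same expectation as the KDE, so (2.1) applies. For all real $y,y'$,
$$
\|k_h(\cdot-y)-k_h(\cdot-y')\|_2\le|y-y'|\,\|k_h'\|_2=|y-y'|\,h^{-3/2}\|k'\|_2 .
$$
Bound the variance at each $x$ by $\Gamma/n$ times the second moment of one summand, and integrate over $x$. ∎

Taking $h^{2\beta+3}=\varepsilon^2/n$ gives $\mathrm{MISE}=O((\varepsilon^2/n)^{2\beta/(2\beta+3)})$. With the two surrogates of Section 3, we obtain:

**Corollary 5.2.** *Under Assumptions 1 and 2, the estimator (5.1) achieves MISE $O(n^{-\nu_2})$. Under Assumptions 1 and 4, it achieves MISE $O(n^{-\nu_5}(\log n)^C)$. In both cases the cost is $O(n)$.*

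When $f$ is very smooth, $h$ becomes larger than the mesh size $n^{-1/s}$. It is then wasteful to approximate $g$ everywhere. We only need the probabilities of bins of width $h$, so $g$ has to be known accurately only where it is close to a bin boundary. Shifting the bins at random makes this region small on average, whatever the geometry of the level sets.

**Proposition 5.3.** *Let Assumptions 1 and 2 hold, and let $h\ge1/n$ be small. There is an estimator with expected cost $O(n)$ and*
$$
\mathrm{MISE}\le C\Big(h^{2\beta}+\frac{(nh)^{-2r/(s-1)}}{nh^3}\Big).
$$
*With $h=n^{-\nu_3/(2\beta)}$, this gives MISE $O(n^{-\nu_3})$.*

The proof uses a higher-order histogram. Let $B_i=[h(i+\tau),h(i+1+\tau))$ for $i\in\mathbb Z$, and let $q=\lceil\beta\rceil$. Given numbers $p=(p_i)$, define $Rp$ on $B_i$ as the polynomial of degree less than $q$ whose integrals over $B_i,\dots,B_{i+q-1}$ are $p_i,\dots,p_{i+q-1}$. This polynomial exists and is unique, by Lagrange interpolation of its antiderivative. Write $p(\phi)=(\int_{B_i}\phi)_i$.

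**Lemma 5.4.** *Uniformly in $\tau$ and $h\le1$, we have $\|Rp\|_2^2\le Ch^{-1}\sum_ip_i^2$ and $\|\phi-Rp(\phi)\|_2\le Ch^\beta\|\phi\|_{H^\beta}$.*

*Proof.* The first bound follows by scaling. With Cauchy–Schwarz, it gives $\|Rp(\phi)\|_2\le C\|\phi\|_2$. The map $\phi\mapsto Rp(\phi)$ is local and reproduces polynomials of degree less than $q$. Taylor's formula on each group of $q$ bins therefore gives $\|\phi-Rp(\phi)\|_2\le Ch^q\|\phi^{(q)}\|_2$. Apply this bound to the part of $\phi$ with frequencies $|\xi|\le1/h$, and the $L_2$ bound to the rest. ∎

*Proof of Proposition 5.3.* Draw $\tau$ uniformly in $[0,1)$, and call $h(\mathbb Z+\tau)$ the grid. Choose $J\ge0$ with $2^{J(s-1)}\asymp nh$. Let $\varepsilon=C2^{-Jr}$ be the error bound in (3.1) for cubes of side $2^{-J}$.

We process dyadic cubes, starting from $[0,1]^s$. For a cube $Q$ of side $2^{-j}$, evaluate $g$ at its center $z$. By Assumption 2, $g(Q)$ lies in the closed interval of center $g(z)$ and radius $sL2^{-j}$. There are three cases.

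- If this interval contains no grid point, put $\tilde g=g(z)$ on $Q$.
- If it contains a grid point and $j<J$, process the $2^s$ children of $Q$.
- If it contains a grid point and $j=J$, put $\tilde g=P_Q$ on $Q$.

For a fixed dyadic cube of side $2^{-j}$, the interval meets the grid with probability at most $C2^{-j}/h$. Since $s\ge2$, the expected number of evaluations is at most $C\sum_{j\le J}2^{j(s-1)}/h=O(n)$.

Let $E$ be the set of points $u$, in cubes of the third kind, where $\tilde g(u)$ is within $\varepsilon$ of the grid. Outside $E$, the values $g(u)$ and $\tilde g(u)$ lie in the same bin. On $E$, the value $g(u)$ is within $2\varepsilon$ of the grid. By Fubini's theorem,
$$
\mathbb E[\operatorname{vol}E]\le4\varepsilon/h. \tag{5.2}
$$
Draw $N=\lceil nh\operatorname{vol}(E)/\varepsilon\rceil$ independent uniform points $V_l$ in $E$. By (5.2), $\mathbb E N\le4n+1$. Put
$$
\hat p_i=\operatorname{vol}\{\tilde g\in B_i\}+\frac{\operatorname{vol}E}{N}\sum_{l=1}^N\big(\mathbb I[g(V_l)\in B_i]-\mathbb I[\tilde g(V_l)\in B_i]\big),
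$$
omitting the last term if $N=0$. Given $\tau$, this is an unbiased estimator of $\mathbb P[X\in B_i]$. Each $V_l$ contributes to at most two bins, so
$$
\sum_i\operatorname{Var}[\hat p_i\mid\tau]\le\frac{2(\operatorname{vol}E)^2}{N}\le\frac{2\varepsilon\operatorname{vol}E}{nh}.
$$
By (5.2), the right side has expectation at most $8\varepsilon^2/(nh^2)$.

Take $\hat f=R\hat p$. On $[a,b]$ and for small $h$, it involves only bins contained in $I$. Lemma 5.4 now gives $\mathrm{MISE}\le C(h^{2\beta}+\varepsilon^2/(nh^3))$, with $\varepsilon\asymp(nh)^{-r/(s-1)}$. The stated choice of $h$ satisfies $h\ge1/n$ and balances the two terms. ∎

## 6. An unbiased estimator in the absence of critical points

Under Assumption 3, no bandwidth is needed. A local polynomial approximation of $g$ then has an output density of its own, and refining the approximation changes that density only slightly. We sample these changes at random.

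**Proposition 6.1.** *Let Assumptions 2 and 3 hold with $r>3/2$. There is an estimator with expected cost $O(n)$, whose evaluation points do not depend on $g$, such that $\mathbb E\hat f(x)=f(x)$ for almost all $x\in[a,b]$ and $\mathrm{MISE}=O(n^{-\nu_4})$.*

Let $\delta_j=2^{-j}$, and let $Z_j=\delta_j\mathbb Z^s\cap[0,1]^s$ be the nodes of level $j$. Nodes of different levels are regarded as distinct. For $z\in Z_j$, let
$$
\chi_z(u)=\prod_{i=1}^s(1-|u_i-z_i|/\delta_j)_+ .
$$
Let $Q_z$ be its support in the cube, and put $P_z=P_{Q_z}$. For a polynomial $P$, let $\mu[P,z]$ be the image under $P$ of the measure $\chi_z(u)\,du$ on the cube. Define
$$
\mu_j=\sum_{z\in Z_j}\mu[P_z,z].
$$
The $\chi_z$ of each level sum to 1. By (3.1), $\mu_j$ therefore converges weakly to the law of $X$.

For $y\in Z_{j-1}$, we have $\chi_y=\sum_{z\in Z_j}\chi_y(z)\chi_z$. Hence
$$
\mu_j-\mu_{j-1}=\sum_{z\in Z_j}\Delta_z,\qquad
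\Delta_z=\sum_{y\in Z_{j-1}}\chi_y(z)\big(\mu[P_z,z]-\mu[P_y,z]\big).
$$
At most $2^s$ nodes $y$ have $\chi_y(z)>0$, and $Q_z\subset Q_y$ for each of them. So $\Delta_z$ is determined by $O(1)$ evaluations of $g$.

**Lemma 6.2.** *Under the conditions of Proposition 6.1, for all $j\ge C$ and $z\in Z_j$, the restrictions of $\mu[P_z,z]$ and $\Delta_z$ to $[a,b]$ have bounded densities. The density $D_z$ of the latter vanishes outside an interval of length $C\delta_j$, and $|D_z|\le C\delta_j^{\,r+s-2}$.*

*Proof.* Write $\delta=\delta_j$. Fix $y$ with $\chi_y(z)>0$, and put $P^t=(1-t)P_y+tP_z$ for $t\in[0,1]$. Each $P^t$ satisfies (3.1) on $Q_z$. Its values there are within $C\delta$ of $g(z)$, which proves the claim about the support.

If neither $P^0$ nor $P^1$ takes a value in $[a,b]$ on $Q_z$, the pair contributes nothing. Otherwise $g(z)\in I$ for large $j$, and Assumption 3 applies at $z$. By (3.1) and the Hölder continuity of $\nabla g$, we can relabel the coordinates so that $|\partial_1P^t|\ge\lambda/2$ on $Q_z$ for all $t$, and one of the following holds:

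1. $Q_z$ does not meet the faces $u_1=0$ and $u_1=1$ of the cube;
2. $|\partial_2P^t|\ge\lambda/2$ on $Q_z$ for all $t$.

Let $\psi\in C_c^\infty(\mathbb R)$. A change of variable along $u_1$ gives
$$
\int_{Q_z}|\psi(P^t)|\,du\le C\delta^{s-1}\|\psi\|_1, \tag{6.1}
$$
so both measures have bounded densities. In case 2, a change of variable along $u_2$ also bounds the integral of $|\psi(P^t)|$ by $C\delta^{s-2}\|\psi\|_1$ over each face of $Q_z$ on which $u_1$ is constant.

Put $w_t=(P^1-P^0)\chi_z/\partial_1P^t$. By (3.1), $|w_t|\le C\delta^r$ and $|\partial_1w_t|\le C\delta^{r-1}$. We have
$$
\int_{Q_z}\big[\psi(P^1)-\psi(P^0)\big]\chi_z\,du=\int_0^1\!\!\int_{Q_z}\partial_1[\psi(P^t)]\,w_t\,du\,dt .
$$
Integrate by parts in $u_1$. By (6.1), the interior term is at most $C\delta^{r-1}\delta^{s-1}\|\psi\|_1$ in absolute value. In case 1 the boundary terms vanish, because $\chi_z$ does. In case 2 they are at most $C\delta^r\delta^{s-2}\|\psi\|_1$. By duality, the difference of the two densities is bounded by $C\delta^{r+s-2}$. Averaging over $y$ completes the proof. ∎

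*Proof of Proposition 6.1.* Lemma 6.2 gives
$$
\sum_{z\in Z_j}\|D_z\|_1\le C\delta_j^{\,r-1},\qquad\sum_{z\in Z_j}\|D_z\|_2^2\le C\delta_j^{\,2r+s-3}. \tag{6.2}
$$
Choose $m$ with $2^{ms}\asymp n$, and let $f_m$ be the density of $\mu_m$ on $[a,b]$. By the first bound, the series $f_m+\sum_{j>m}\sum_{z\in Z_j}D_z$ converges absolutely in $L_1[a,b]$. By the weak convergence of $\mu_j$, its sum is $f$.

Let $\eta=r-3/2>0$ and $\pi_j=2^{-(j-m)(s+\eta)}$. For $j>m$ and $z\in Z_j$, let $\xi_z$ be independent Bernoulli variables with mean $\pi_j$. Define
$$
\hat f=f_m+\sum_{j>m}\sum_{z\in Z_j}\frac{\xi_z}{\pi_j}D_z .
$$
The expected cost is at most $C2^{ms}(1+\sum_{j>m}2^{-(j-m)\eta})=O(n)$. In particular, the sum is finite with probability one. Absolute convergence gives $\mathbb E\hat f=f$ almost everywhere. By independence and (6.2),
$$
\mathrm{MISE}\le C\sum_{j>m}\frac{\delta_j^{\,2r+s-3}}{\pi_j}
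=C\delta_m^{\,2r+s-3}\sum_{j>m}2^{-(j-m)\eta}=O(n^{-\nu_4}).\qquad∎
$$

## 7. Bounding the MISE from below for arbitrary estimators

We now show that the preceding rates cannot be improved.

**Proposition 7.1.**

*(a) For the class defined by Assumptions 1 and 2, with $r<s$ and $\beta\le\beta_2$, we have $e_n\ge cn^{-\max(\nu_1,\nu_2)}$.*

*(b) For the class defined by Assumptions 1, 2, and 3, with any $r\ge1$, we have $e_n\ge cn^{-\max(\nu_3,\nu_4)}$.*

*(c) For the class defined by Assumptions 1 and 4, with $\beta\ge r-1$, we have $e_n\ge cn^{-\nu_5}$.*

Part (b) also gives the lower bound of Theorem 4.1 for $\beta\ge\beta_2$, since its class is smaller. It shows as well that for $r<3/2$ and $\beta\le\beta_2$, not even the rate $1/n$ is attainable. The hard models below are all $C^\infty$ and strictly increasing in $u_1$. The bounds remain true if an evaluation also returns all the derivatives of $g$.

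The proof uses two lemmas. The first builds a model that is nearly flat on most of the cube. The second hides independent perturbations in more boxes than an estimator can visit. No constant in this section depends on $L$. We put $\kappa=(b-a)/4$.

Both lemmas use the same local modification. Give a box $B$ rescaled coordinates $(t,v)\in[0,1]\times[0,1]^{s-1}$, with $t$ along $u_1$. We say that $g$ is *linear on $B$ with range* $h>0$ if $g=x_B+ht$ on $B$, for some constant $x_B$. Let $H(y,v)$ be smooth and compactly supported in $(0,1)^s$, with $1+\partial_yH>0$. Let $T(\cdot,v)$ be the inverse of $y\mapsto y+H(y,v)$. To *modify $g$ on $B$ by $H$* means to replace it there by $x_B+hT(t,v)$.

This leaves $g$ unchanged near the boundary of $B$, and it preserves smoothness and monotonicity in $u_1$. For uniform $t$, the variable $T(t,v)$ has distribution function $y+H(y,v)$. So the density of $X$ changes by
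$$
\frac{\operatorname{vol}B}{h}\int\partial_yH\Big(\frac{x-x_B}{h},v\Big)\,dv, \tag{7.1}
$$
which is linear in $H$.

We will also use the following fact. If $0<\ell\le1$ and $|\partial^\alpha\psi|\le K\ell^{-|\alpha|}$ on the cube for all $|\alpha|\le\lceil r\rceil$, then
$$
\|\psi\|_r\le CK\ell^{-r}. \tag{7.2}
$$
Indeed, the increments of a derivative of order $\lceil r\rceil-1$ can be bounded either by its sup norm or by that of its gradient, and we take the smaller bound.

**Lemma 7.2.** *Let $1\le r<s$. For each $J\ge0$, there is a $C^\infty$ function $g_J$, strictly increasing in $u_1$, with the following properties.*

1. *$g_J(U)$ is uniform over $[0,1]$, and $\|g_J\|_r\le C$.*
2. *There are $2^{Js}$ congruent cubes, with disjoint interiors and total volume at least $1-\kappa$, on each of which $g_J$ is linear with the same slope $\partial_1g_J\asymp2^{-J(s-1)}$.*

*The constants do not depend on $J$.*

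*Proof.* We first describe one step. Let $m=2^{s-1}$ and $0<\theta<1/6$. Choose a smooth $\varphi:\mathbb R\to[0,1]$, compactly supported in $(0,1)$ and equal to 1 on $[\theta,1-\theta]$, with $|\varphi^{(l)}|\le C_l\theta^{-l}$. For $i=1,\dots,m$, let $a_i(y)=\varphi(my-i+1)$. Let $W_i(v)$ be the tensor product of $s-1$ copies of $\varphi$, rescaled to the $i$th of the $m$ dyadic subcubes of side $1/2$ in $[0,1]^{s-1}$. Put
$$
A_i(y)=(1-\theta)\int_0^y\Big(m\,a_i-\sum_{l=1}^ma_l\Big),\qquad H(y,v)=\sum_{i=1}^mA_i(y)W_i(v).
$$

The $a_l$ have equal integrals, so each $A_i$ is compactly supported in $(0,1)$. The $W_i$ have disjoint supports and $\sum_la_l\le1$, so $1+\partial_yH\ge\theta$. Moreover, $\sum_iA_i=0$ and the $W_i$ have equal integrals, so $\int H\,dv=0$. By (7.1), modification by $H$ does not change the law of $X$.

Each derivative of $T$ is a polynomial in $1/(1+\partial_yH)$ and the derivatives of $H$. The derivatives of order up to $\lceil r\rceil$ are therefore bounded by $C\theta^{-C}$.

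Where $W_i(v)=1$, we have $H(y,v)=A_i(y)$. If also $a_i(y)=1$, then
$$
1+\partial_yH=m_\theta:=1+(1-\theta)(m-1)\in[(1-\theta)m,\;m].
$$
Thus, for each $i$, there is a box on which $T$ is an affine function of $t$ alone, with slope $1/m_\theta$. Its side in the $t$ direction is at least $m_\theta(1-2\theta)/m\ge1-3\theta$, and its other sides are $(1-2\theta)/2$. It contains two cubes of side $(1-3\theta)/2$. So one step replaces a cube by $2m=2^s$ smaller ones and divides the slope by $m_\theta$.

Now start from $g_0(u)=u_1$ on the unit cube. Obtain $g_j$ by applying this step to every cube of $g_{j-1}$, with $\theta=\theta_j=\theta_*/j^2$. Choose $\theta_*$ so that $3s\sum_j\theta_j\le\kappa$. The cubes of $g_j$ have side $2^{-j}\prod_{i\le j}(1-3\theta_i)\asymp2^{-j}$, and their total volume is at least $1-\kappa$. The slope on them is $\prod_{i\le j}m_{\theta_i}^{-1}\asymp2^{-j(s-1)}$, so the range is of order $2^{-js}$. Consequently,
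$$
|\partial^\alpha(g_j-g_{j-1})|\le Cj^C2^{-js}2^{j|\alpha|}\qquad\text{for }|\alpha|\le\lceil r\rceil .
$$
By (7.2), $\|g_j-g_{j-1}\|_r\le Cj^C2^{-j(s-r)}$. These bounds are summable because $r<s$. ∎

**Lemma 7.3.** *Let $h\to0$ and $\varepsilon>0$ depend on $n$, with*
$$
\varepsilon=O(h),\qquad\varepsilon^2=O(nh^{2\beta+3}). \tag{7.3}
$$
*Let $g_*$ be $C^\infty$ and strictly increasing in $u_1$, with $g_*(U)$ uniform over $[0,1]$. Suppose that $g_*$ is linear with range $h$ on each of $M$ boxes with sides $\ell_1,\dots,\ell_s$, disjoint interiors, and total volume at least $1-\kappa$, where $200n/(b-a)\le M\le Cn$.*

*Then there is a finite family of $C^\infty$ functions $g_\sigma$ with*
$$
|g_\sigma-g_*|\le h,\qquad\partial_1g_\sigma\ge\tfrac12\partial_1g_*,\qquad
|\partial^\alpha(g_\sigma-g_*)|\le C_\alpha\,\varepsilon\prod_{i=1}^s\ell_i^{-\alpha_i}, \tag{7.4}
$$
*such that $e_n(\mathcal G)\ge c\,\varepsilon^2/(nh^3)$ for every class $\mathcal G$ that contains those $g_\sigma$ which satisfy Assumption 1.*

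*Proof.* Keep only the boxes $B$ with $g_*(B)\subset[a,b]$, and let $M'$ be their number. They include all boxes that meet $\{a+h\le g_*\le b-h\}$. Their total volume is thus at least $b-a-2h-\kappa\ge(b-a)/2$ for large $n$. Each box has volume $V\in[1/(2M),1/M]$, so $100n\le M'\le Cn$.

Fix a nonzero $A\in C_c^\infty(0,1)$, and $W\in C_c^\infty((0,1)^{s-1})$ with integral 1. Let $\rho=c_0\varepsilon/h$, where $c_0$ is small enough that $\rho\|A'W\|_\infty\le1/2$. Given signs $\sigma_B=\pm1$, obtain $g_\sigma$ by modifying $g_*$ on each kept box by $\sigma_B\rho A(y)W(v)$. The function $T$ is jointly smooth in $(\sigma_B\rho,t,v)$ and equals $t$ at $\rho=0$. Every derivative of $T-t$ is therefore $O(\rho)$. Also $0\le T\le1$ and $\partial_tT\ge2/3$. This proves (7.4).

By (7.1), the density of $g_\sigma(U)$ on $[0,1]$ is
$$
f_\sigma=1+\sum_B\sigma_BD_B,\qquad D_B(x)=\frac{V\rho}{h}\,A'\Big(\frac{x-x_B}{h}\Big).
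$$
Each $D_B$ is supported in $[a,b]$, and
$$
\|D_B\|_2^2=d^2:=V^2\rho^2h^{-1}\|A'\|_2^2,\qquad\|D_B\|_{H^\beta}^2\le CV^2\rho^2h^{-1-2\beta}.
$$

Draw the signs independently and uniformly. By orthogonality of the signs and (7.3),
$$
\mathbb E\Big\|\sum_B\sigma_BD_B\Big\|_{H^\beta}^2\le\frac{Cc_0^2\,\varepsilon^2}{nh^{2\beta+3}}\le\frac1{48}
$$
if $c_0$ is small enough. The constant function 1 on $I$ has an extension in $H^\beta$. So for $L\ge L_0$, Markov's inequality shows that $g_\sigma$ satisfies Assumption 1, and hence belongs to $\mathcal G$, with probability at least $47/48$.

Consider any estimator with expected cost at most $n$ on $\mathcal G$. Interrupt it, and return 0, if it asks for more than $M'/2$ evaluations. The probability that $g_\sigma\in\mathcal G$ and that it is interrupted is at most $2n/M'\le1/48$.

Whenever the estimator evaluates $g_\sigma$ inside a kept box, reveal the sign of that box. Condition on its random numbers and on the revealed signs. Its output is then fixed, while the remaining signs, of which there are at least $M'/2$, are still independent and uniform. Its squared error has the form
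$$
Z=\Big\|w-\sum_{B\text{ unrevealed}}\sigma_BD_B\Big\|_2^2
$$
with $w\in L_2[a,b]$ fixed. Conditionally, $\mathbb EZ=\|w\|_2^2+\sum\|D_B\|_2^2\ge M'd^2/2$, and
$$
\operatorname{Var}Z=4\sum_B\langle w,D_B\rangle^2+4\sum_{B<B'}\langle D_B,D_{B'}\rangle^2\le2(\mathbb EZ)^2,
$$
where the sums run over unrevealed boxes. The Paley–Zygmund inequality gives $\mathbb P[Z\ge M'd^2/4]\ge1/12$.

Hence, with probability at least $1/12-2/48=1/24$, we have $g_\sigma\in\mathcal G$, the estimator is not interrupted, and its squared error is at least $M'd^2/4$. Some $g_\sigma\in\mathcal G$ therefore has
$$
\mathrm{MISE}\ge M'd^2/96\ge c\,\varepsilon^2/(nh^3).\qquad∎
$$

*Proof of Proposition 7.1.* Put $\delta=n^{-1/s}$. We specify the parameters of Lemma 7.3 up to constant factors. The boxes always come from exact subdivisions, taken fine enough that $M\ge200n/(b-a)$.

*(a)* If $\beta\le\beta_1$, take $h\asymp n^{-1/(2\beta+1)}$ and $\varepsilon\asymp h$. If $\beta_1\le\beta\le\beta_2$, take $h\asymp n^{-(1+2r/s)/(2\beta+3)}$ and $\varepsilon\asymp\delta^r$. In both cases, the definitions of $\beta_1$ and $\beta_2$ give
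$$
c\,\delta^s\le h\le C\delta,\qquad\varepsilon\le C\min(h,\delta^r),\qquad\varepsilon^2\asymp nh^{2\beta+3}.
$$
Choose $J\ge0$ with $2^{-J(s-1)}\asymp h/\delta$, and let $g_*=g_J$ from Lemma 7.2. Its cubes have side of order $2^{-J}\ge c\delta$. Cut them into $M\asymp n$ congruent cubes of side $\asymp\delta$. On each of these, $g_*$ is linear with range $\asymp h$. By (7.4) and (7.2),
$$
\|g_\sigma\|_r\le C+C\varepsilon\delta^{-r}\le L .
$$
Lemma 7.3 gives $e_n\ge ch^{2\beta}$, which is the claim.

*(b)* Take $g_*(u)=u_1$, and partition the cube into boxes with sides $h,\ell,\dots,\ell$, where $h\ell^{s-1}\asymp1/n$. Let $\varepsilon=\ell^r$.

If $\beta\le\beta_2$, take $h\asymp\ell\asymp\delta$. Then $\varepsilon^2=O(nh^{2\beta+3})$, and $\varepsilon^2/(nh^3)\asymp n^{-\nu_4}$.

If $\beta\ge\beta_2$, take $h\asymp n^{-\nu_3/(2\beta)}$. Then $h\ge c\delta$, so $\ell\le Ch$. Moreover, $\varepsilon^2\asymp nh^{2\beta+3}$, and $\varepsilon^2/(nh^3)\asymp n^{-\nu_3}$.

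In both cases $\varepsilon=O(h)$, and (7.4) and (7.2) give Assumption 2. By (7.4), we also have $\partial_1g_\sigma\ge1/2$, and $g_\sigma(u)\in I$ forces $1/8\le u_1\le7/8$ for large $n$. So Assumption 3 holds, and Lemma 7.3 applies.

*(c)* Take $g_*(u)=u_1$, $\varepsilon=n^{-r}$, and $h\asymp n^{-(2r+1)/(2\beta+3)}$. Since $\beta\ge r-1$, we have $h\ge c/n$. We can thus partition the cube into boxes with sides $h,\ell,1,\dots,1$, where $\ell\le1$ and $h\ell\asymp1/n$. Condition (7.3) holds, with $\varepsilon^2\asymp nh^{2\beta+3}$. For $\alpha\in\{0,\dots,r\}^s$, (7.4) gives
$$
|\partial^\alpha(g_\sigma-g_*)|\le C\varepsilon(h\ell)^{-r}\le C,
$$
so Assumption 4 holds. Lemma 7.3 gives $e_n\ge ch^{2\beta}\asymp n^{-\nu_5}$. ∎

## 8. Conclusion

We have determined how much can be gained in density estimation by choosing the inputs of a simulation. Hölder smoothness alone improves on MC exactly when $s<r(2\beta+1)$. Excluding critical points gives a rate faster than $1/n$ in every dimension once $r>3/2$. Mixed smoothness removes the dimension from the exponent altogether. Except when the exponent is $\nu_3$, the optimal rates are attained with points chosen before any value of $g$ is seen.

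Some cases remain open. For $r\ge s$ and $\beta<\beta_2$, without Assumption 3, our bounds place the optimal exponent between $\nu_2$ and $\nu_4$. Theorem 4.3 leaves a logarithmic gap, and we have not shown that adaptive sampling is necessary to reach $\nu_3$. Our results are asymptotic and worst-case, their constants depend on $s$, and they do not count the work done on the surrogate. We have not tested the estimators numerically.
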